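\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Fej\'er means and free holomorphic functions]
{Fej\'er means and free holomorphic functions with positive real parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of two theorems of Popescu on the noncommutative
ball $[B(\cH)^n]_1$: the Herglotz--Riesz representation of free
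holomorphic functions with positive real parts, and the Carath\'eodory
interpolation theorem for these functions. The coefficients are operators
on an arbitrary Hilbert space, and the constant term may be singular. The
proof consists of extending an isometry to a unitary and evaluating a
finite sum. It uses no Cayley transform, commutant lifting, approximation
by sums of squares, extension theorem for completely positive maps, or
compactness argument.
\end{abstract}

\maketitle

\section*{Contents}
{\it
Introduction
\begin{enumerate}
\item[1.] Multi-Toeplitz kernels, Cuntz isometries, and Fej\'er means
\item[2.] Herglotz--Riesz representation and Carath\'eodory interpolation
\item[3.] Boundary values of bounded free pluriharmonic functions
\end{enumerate}

References
}

\section*{Introduction}

A holomorphic function on the unit disc with positive real part is, up to
an imaginary constant, the Herglotz transform of a positive measure. The
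possible initial Taylor coefficients of such functions are described by
positive Toeplitz matrices. In \cite{Po-pluri}, Popescu extended both
facts to functions of noncommuting operators. The purpose of this note is
to simplify the proofs.

Write $\FF_n^+$ for the set of words in the letters $g_1,\ldots,g_n$, with
empty word $g_0$. A word $\alpha=g_{i_1}\cdots g_{i_k}$ has length
$|\alpha|=k$ and reverse $\tilde\alpha=g_{i_k}\cdots g_{i_1}$. For a tuple
$X=(X_1,\ldots,X_n)$ of operators, put $X_\alpha=X_{i_1}\cdots X_{i_k}$,
$X_{g_0}=I$, and $\|X\|=\|\sum_iX_iX_i^*\|^{1/2}$. Fix an arbitrary
Hilbert space $\cE$ and, as in \cite[Section 5]{Po-pluri}, an infinite
dimensional Hilbert space $\cH$. A {\it free holomorphic function} on
$[B(\cH)^n]_1=\{X\in B(\cH)^n:\|X\|<1\}$ is given by a series
$$
f(X)=\sum_{k=0}^\infty\sum_{|\alpha|=k}A_\alpha\otimes X_\alpha,
\qquad A_\alpha\in B(\cE),\qquad
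\limsup_{k\to\infty}\Big\|\sum_{|\alpha|=k}A_\alpha^*A_\alpha\Big\|^{1/2k}
\leq1.
$$
The series converges in norm, since its $k$th term is the product of the
row $[I\otimes X_\alpha]_{|\alpha|=k}$ and the column
$[A_\alpha\otimes I]_{|\alpha|=k}$. In subscripts we abbreviate $g_0$ to
$0$.

The Fock space $F^2$ has an orthonormal basis
$\{e_\alpha\}_{\alpha\in\FF_n^+}$. The left and right creation operators
are defined by $S_ie_\alpha=e_{g_i\alpha}$ and
$R_ie_\alpha=e_{\alpha g_i}$. We denote by $\cR_n$ and $C^*(R)$ the unital
norm closed algebra and the $C^*$-algebra generated by $R_1,\ldots,R_n$.

The central result of \cite{Po-pluri} (Theorems 5.2--5.4 there) says that
$\re f\geq0$ if and only if the coefficients of $f$ form a positive
semidefinite multi-Toeplitz kernel, and that this happens if and only if
$$
f(X)=(\mu\otimes{\rm id})\Big[2\Big(I-\sum_{i=1}^nR_i^*\otimes X_i\Big)^{-1}
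-I\Big]+i(\im A_0)\otimes I
$$
for a completely positive map $\mu:C^*(R)\to B(\cE)$. Its truncated
counterpart is the Carath\'eodory interpolation theorem
\cite[Theorem 8.2]{Po-pluri}.

The difficulty in the representation theorem is to get from the kernel to
$\mu$. In \cite{Po-pluri} the kernel is perturbed and normalized, and this
step is then quoted from \cite{Po-posi}. The step can be carried out by
combining the Naimark dilation of the kernel \cite{Po-structure} with
either the universal property of the Cuntz--Toeplitz algebra or the Poisson
transform of \cite{Po-poisson}. Another route defines $\mu$ on
$\cR_n^*+\cR_n$ by its moments; see Jury and Martin \cite{JM} and
\cite[Lemma 3.7]{GK}. One must then approximate positive elements by sums
of Hermitian squares, and use Arveson's extension theorem to reach
$C^*(R)$. Pascoe, Passer and Tully-Doyle \cite{PPT} obtain Herglotz
formulas on balls of $C^*$-algebras from a Cayley transform and a model
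theorem for free Schur functions.

Interpolation has been handled by separate arguments. The proof in
\cite{Po-pluri} uses Cayley transforms, a Carath\'eodory--Fej\'er theorem
based on commutant lifting, and a weak compactness argument with $\cE$
separable. Truncated kernels can also be extended by Schur parameters
\cite{Po-structure} or by matrix completions (see \cite{McC}, and
\cite{BT} for free groups). The problem on the noncommutative polydisc is
solved in \cite{KV} by means of a realization formula and the theorems of
Arveson and Stinespring.

In Section 1 we prove two short lemmas which replace all of these tools. A
positive multi-Toeplitz kernel, truncated or not, defines an isometry from
a subspace of $\CC^n\otimes\cK$ into a Hilbert space $\cK$. We give up
minimality and extend this isometry to a {\it unitary} $[V_1\ \cdots\ V_n]$.
This one step serves two purposes. It supplies all the missing
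coefficients in the interpolation problem at once. It also gives
$\sum_{|\gamma|=k}V_\gamma V_\gamma^*=I$ for every $k$, so that $\mu$ is
the norm limit of explicit finite sums which are visibly completely
positive.

Neither ingredient is new by itself. The first is Naimark's construction
\cite{N}, used for free semigroups in \cite{Po-posi,Po-structure},
followed by the unitary extension familiar from lurking isometry arguments
\cite{Ag,PPT}. For $n=1$ this is the operator approach to the truncated
moment problem (see \cite{Z}). The second is the averaging of finite
sections used to prove approximation properties of Cuntz and Pimsner
algebras; see Skalski and Zacharias \cite[Section 1]{SZ}. It is also known
that functionals on $\cR_n^*+\cR_n$ can be represented by Cuntz isometries
(see \cite{JMT}). Our contribution is the combination of these ideas into
a direct proof of both theorems.

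That proof is completed in Section 2. In Section 3 we show that the
description of bounded free pluriharmonic functions and the solution of
the Dirichlet problem in \cite{Po-pluri} follow quickly.

Beyond elementary operator theory, we use only the following textbook
facts \cite[Chapters 2, 3, 12]{Pa}, and only for the easy direction of the
theorems. A completely positive map $\mu$ on an operator system preserves
adjoints and satisfies $\|\mu\|_{cb}=\|\mu(I)\|$, and $\mu\otimes{\rm id}$
is bounded and positive on the minimal tensor product with $B(\cH)$.

\section{Multi-Toeplitz kernels, Cuntz isometries, and Fej\'er means}

In this section we pass from a positive kernel to a tuple of isometries,
and from the isometries to a completely positive map.

Call a nonempty set $\Lambda\subseteq\FF_n^+$ a {\it tree} if
$\alpha\beta\in\Lambda$ implies $\alpha\in\Lambda$. The two main examples
are $\FF_n^+$ and $\{\alpha:|\alpha|\leq m\}$. A family
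$\{B_\alpha\}_{\alpha\in\Lambda}\subset B(\cE)$ with $B_0=B_0^*$ determines
a kernel on $\Lambda\times\Lambda$ by
\begin{equation}\label{kernel}
T(\omega,\gamma)=
\begin{cases}
B_\sigma&\text{if }\omega=\sigma\gamma,\\
B_\sigma^*&\text{if }\gamma=\sigma\omega,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
We write $T\geq0$ if all finite principal submatrices of $T$ are positive
semidefinite. Since $\omega g_i=\sigma\gamma g_j$ holds exactly when $i=j$
and $\omega=\sigma\gamma$, we have
\begin{equation}\label{shift}
T(\omega g_i,\gamma g_j)=\delta_{ij}T(\omega,\gamma),
\qquad \omega g_i,\ \gamma g_j\in\Lambda.
\end{equation}
Operators $V_1,\ldots,V_n$ are called {\it Cuntz isometries} if
$V_i^*V_j=\delta_{ij}I$ and $\sum_iV_iV_i^*=I$, that is, if the row
$[V_1\ \cdots\ V_n]$ is unitary.

\begin{lemma}\label{unitary}
If $T\geq0$, then there are Cuntz isometries $V_1,\ldots,V_n$ on a Hilbert
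space $\cK$ and a bounded operator $W:\cE\to\cK$ such that
$B_\alpha=W^*V_{\tilde\alpha}^*W$ for all $\alpha\in\Lambda$.
\end{lemma}

\begin{proof}
Give the finitely supported functions $\Lambda\to\cE$ the semi-inner
product $\sum_{\omega,\gamma}\langle T(\omega,\gamma)x_\gamma,y_\omega\rangle$,
and let $\cK_0$ be the Hausdorff completion. Placing a vector at the point
$\gamma$ defines bounded operators $W_\gamma:\cE\to\cK_0$ with
$W_\omega^*W_\gamma=T(\omega,\gamma)$. Put $\cK=\cK_0\oplus\cL$, where
$\dim\cL$ is infinite and at least $\dim\cK_0$.

Let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis of $\CC^n$.
By \eqref{shift}, the assignment
$$
\varepsilon_i\otimes W_\gamma x\longmapsto W_{\gamma g_i}x,
\qquad \gamma g_i\in\Lambda,\ x\in\cE,
$$
preserves inner products. It therefore defines an isometry from a closed
subspace of $\CC^n\otimes\cK_0$ onto a closed subspace of $\cK_0$. The
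orthogonal complements of these subspaces in $\CC^n\otimes\cK$ and in
$\cK$ both have dimension $\dim\cL$. Hence the isometry extends to a
unitary $U:\CC^n\otimes\cK\to\cK$.

The operators $V_i\xi=U(\varepsilon_i\otimes\xi)$ are Cuntz isometries,
and $V_iW_\gamma=W_{\gamma g_i}$ whenever $\gamma g_i\in\Lambda$. Put
$W=W_0$. Since $\Lambda$ is a tree, induction on $|\alpha|$ gives
$W_\alpha=V_{\tilde\alpha}W$ for $\alpha\in\Lambda$. Thus
$B_\alpha=T(\alpha,g_0)=W_\alpha^*W=W^*V_{\tilde\alpha}^*W$.
\end{proof}

\begin{lemma}\label{fejer}
If $V_1,\ldots,V_n$ are Cuntz isometries on $\cK$, then there is a
completely positive map $\Phi:C^*(R)\to B(\cK)$ with
$\Phi(R_\alpha R_\beta^*)=V_\alpha V_\beta^*$ for all
$\alpha,\beta\in\FF_n^+$.
\end{lemma}

\begin{proof}
For $N\geq1$ and $a\in C^*(R)$, set
$$
\Phi_N(a)=\frac1N\sum_{|\sigma|,|\tau|<N}
\langle aR_\tau e_0,R_\sigma e_0\rangle\,V_\sigma V_\tau^*.
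$$
This map is completely positive, because $\Phi_N(a)=J^*(a\otimes I)J$ with
$J\xi=N^{-1/2}\sum_{|\sigma|<N}R_\sigma e_0\otimes V_\sigma^*\xi$.

Let $a=R_\alpha R_\beta^*$ and $d=\max\{|\alpha|,|\beta|\}<N$. The inner
product above equals $1$ if $\sigma=\alpha\gamma$ and $\tau=\beta\gamma$
for some word $\gamma$, and it is $0$ otherwise. Iterating
$\sum_iV_iV_i^*=I$ gives $\sum_{|\gamma|=k}V_\gamma V_\gamma^*=I$, so
$$
\Phi_N(R_\alpha R_\beta^*)
=\frac1N\sum_{k=0}^{N-d-1}V_\alpha
\Big(\sum_{|\gamma|=k}V_\gamma V_\gamma^*\Big)V_\beta^*
=\Big(1-\frac dN\Big)V_\alpha V_\beta^*.
$$
In particular $J^*J=\Phi_N(I)=I$, so each $\Phi_N$ is a contraction. Since
$R_i^*R_j=\delta_{ij}I$, the operators $R_\alpha R_\beta^*$ span a dense
subspace of $C^*(R)$. Therefore $\Phi(a)=\lim_N\Phi_N(a)$ exists in norm
for every $a\in C^*(R)$, and $\Phi$ has the required properties.
\end{proof}

When $n=1$ and $a$ is a Toeplitz operator, $\Phi_N(a)$ is a Fej\'er mean
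of the symbol of $a$, evaluated at the unitary $V_1$.

\section{Herglotz--Riesz representation and Carath\'eodory interpolation}

We now prove a theorem for an arbitrary tree. Its two main cases are the
representation theorem and the interpolation theorem.

For $\|X\|<1$ put $Z=\sum_iR_i^*\otimes X_i$. Then
$ZZ^*=I\otimes\sum_iX_iX_i^*$, so $\|Z\|<1$ and
\begin{equation}\label{real}
\re\big[2(I-Z)^{-1}-I\big]=(I-Z)^{-1}(I-ZZ^*)(I-Z^*)^{-1}\geq0.
\end{equation}
Here we used only the relations $R_i^*R_j=\delta_{ij}I$. The {\it Herglotz
transform} of a completely positive map $\mu:\cR_n^*+\cR_n\to B(\cE)$ is
\begin{equation}\label{herglotz}
(H\mu)(X):=(\mu\otimes{\rm id})\big[2(I-Z)^{-1}-I\big]
=\mu(I)\otimes I+2\sum_{k=1}^\infty\sum_{|\alpha|=k}
\mu(R_{\tilde\alpha}^*)\otimes X_\alpha,
\end{equation}
where the second equality comes from the Neumann series.

\begin{theorem}\label{main}
Let $\Lambda$ be a tree and let
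$\{B_\alpha\}_{\alpha\in\Lambda}\subset B(\cE)$ with $B_0=B_0^*$. The
following are equivalent:
\begin{enumerate}
\item[(i)] there is a free holomorphic function $f$ with $\re f\geq0$ on
$[B(\cH)^n]_1$ whose coefficients satisfy $A_0=\frac12B_0$ and
$A_\alpha=B_\alpha$ for $\alpha\in\Lambda\setminus\{g_0\}$;
\item[(ii)] the kernel \eqref{kernel} satisfies $T\geq0$;
\item[(iii)] there are Cuntz isometries $V_1,\ldots,V_n$ on a Hilbert
space $\cK$ and a bounded operator $W:\cE\to\cK$ with
$B_\alpha=W^*V_{\tilde\alpha}^*W$ for $\alpha\in\Lambda$;
\item[(iv)] there is a completely positive map $\mu:C^*(R)\to B(\cE)$ with
$\mu(R_{\tilde\alpha}^*)=B_\alpha$ for $\alpha\in\Lambda$;
\item[(v)] there is a completely positive map
$\mu:\cR_n^*+\cR_n\to B(\cE)$ with the same property.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i) and let $0<r<1$. Identify $F^2$ with a subspace of $\cH$ and
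evaluate $f$ at $rS\oplus0$. This gives $f(rS)+f(rS)^*\geq0$ on
$\cE\otimes F^2$. Since $S_\sigma e_\gamma=e_{\sigma\gamma}$, the
$(\omega,\gamma)$ entry of this operator is
$r^{\left||\omega|-|\gamma|\right|}T(\omega,\gamma)$ for
$\omega,\gamma\in\Lambda$. Letting $r\to1$ in each finite principal
submatrix, we obtain (ii).

Lemma \ref{unitary} shows that (ii) implies (iii). If (iii) holds, take
$\Phi$ from Lemma \ref{fejer}; then $\mu(a)=W^*\Phi(a)W$ satisfies (iv).
Restriction gives (v).

Assume (v) and put $f=\frac12H\mu$. By \eqref{herglotz}, $f$ has the
prescribed coefficients. For $k\geq1$ the row
$[R_{\tilde\alpha}]_{|\alpha|=k}$ has norm one, so
$$
\Big\|\sum_{|\alpha|=k}A_\alpha^*A_\alpha\Big\|^{1/2}
=\big\|[\mu(R_{\tilde\alpha})]_{|\alpha|=k}\big\|\leq\|\mu(I)\|.
$$
Hence $f$ is free holomorphic. Applying $\mu\otimes{\rm id}$ to
\eqref{real} gives $\re f(X)\geq0$ for every tuple with $\|X\|<1$, on any
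Hilbert space. This proves (i).
\end{proof}

The case $\Lambda=\FF_n^+$ gives Theorems 5.2, 5.3 and 5.4 of
\cite{Po-pluri}. The kernel $K_f$ used there has diagonal entries
$A_0+A_0^*$, satisfies
$K_f(\beta\sigma,\beta)=K_f(\beta,\beta\sigma)^*=A_{\tilde\sigma}$ for
$\sigma\neq g_0$, and vanishes elsewhere.

\begin{corollary}[Herglotz--Riesz representation]\label{HR}
For a free holomorphic function $f$ on $[B(\cH)^n]_1$ with coefficients
$A_\alpha\in B(\cE)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\re f\geq0$;
\item[(b)] $K_f$ is positive semidefinite;
\item[(c)] $f=H\mu+i(\im A_0)\otimes I$ for a completely positive map
$\mu:\cR_n^*+\cR_n\to B(\cE)$;
\item[(d)] there are isometries $V_1,\ldots,V_n$ with orthogonal ranges on
a Hilbert space $\cK$ and a bounded operator $W:\cE\to\cK$ such that
$$
f(X)=(W^*\otimes I)\Big[2\Big(I-\sum_{j=1}^nV_j^*\otimes X_j\Big)^{-1}
-I\Big](W\otimes I)+i(\im A_0)\otimes I.
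$$
\end{enumerate}
The map $\mu$ in {\rm(c)} is unique, and it has a completely positive
extension to $C^*(R)$.
\end{corollary}

\begin{proof}
Subtracting $i(\im A_0)\otimes I$, we may assume that $A_0=A_0^*$. Take
$\Lambda=\FF_n^+$, $B_0=2A_0$, and $B_\alpha=A_\alpha$ for
$\alpha\neq g_0$. Then (a) is condition (i) of Theorem \ref{main}, and (b)
is condition (ii) because $K_f(\alpha,\beta)=T(\tilde\alpha,\tilde\beta)$.
By the Neumann series, (iii) gives (d) with $W/\sqrt2$ in place of $W$.
Likewise (iv) gives (c), together with the extension, with $\mu/2$ in
place of $\mu$. Each of (c) and (d) implies (a) by \eqref{real}, which
also holds with $V_j$ in place of $R_j$. Finally, $f(\frac12S)$ determines
the coefficients of $f$, and these determine $\mu$ on $\cR_n^*+\cR_n$ by
\eqref{herglotz}.
\end{proof}

Next let $\Lambda=\{\alpha:|\alpha|\leq m\}$, and let $S_i^{(m)}$ be the
compression of $S_i$ to the span of $\{e_\alpha\}_{|\alpha|\leq m}$. We
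obtain \cite[Theorem 8.2]{Po-pluri}, without the assumption that $\cE$ is
separable.

\begin{corollary}[Carath\'eodory interpolation]\label{Cara}
Let $\{B_\alpha\}_{|\alpha|\leq m}\subset B(\cE)$ with $B_0\geq0$. There
is a free holomorphic function on $[B(\cH)^n]_1$ with positive real part,
constant coefficient $\frac12B_0$, and coefficients $B_\alpha$ for
$1\leq|\alpha|\leq m$, if and only if
$$
B_0\otimes I+\sum_{1\leq|\alpha|\leq m}
\Big(B_\alpha\otimes S_\alpha^{(m)}
+B_\alpha^*\otimes(S_\alpha^{(m)})^*\Big)\geq0.
$$
\end{corollary}

\begin{proof}
The block matrix of this operator is \eqref{kernel}, so the assertion is
the equivalence of (i) and (ii) in Theorem \ref{main}.
\end{proof}

\begin{remark}
The unitary $e_\alpha\mapsto e_{\tilde\alpha}$ carries $R_i$ to $S_i$.
Hence the interpolation problem is solvable if and only if some completely
positive map $\nu$ on $C^*(S_1,\ldots,S_n)$ has the moments
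$\nu(S_{\tilde\alpha})=B_\alpha^*$ for $|\alpha|\leq m$. The reversal is
absent from \cite[Remark 8.4]{Po-pluri}, but it is needed.

Indeed, take $n=m=2$, $\cE=\CC$, $B_0=1$, $B_{g_2}=\frac12$,
$B_{g_1g_2}=\frac34$, and all other data zero. Then $T$ is the direct sum
of $[1]$, $\left[\begin{smallmatrix}1&1/2\\1/2&1\end{smallmatrix}\right]$,
and a tridiagonal block indexed by $g_2g_2,g_2,g_0,g_1g_2$ with leading
minors $1,\frac34,\frac12,\frac5{64}$. So $T\geq0$. For the reversed data,
the principal minor indexed by $g_2g_2,g_2,g_0,g_2g_1,g_1$ equals
$-\frac3{64}$.
\end{remark}

\section{Boundary values of bounded free pluriharmonic functions}

As an application, we recover Corollary 1.3 and Theorems 3.1 and 4.1 of
\cite{Po-pluri}.

A {\it free pluriharmonic function} has the form $u(X)=f(X)+h(X)^*$, where
$f$ and $h$ are free holomorphic with coefficients $A_\alpha$ and
$C_\alpha$, and $C_0=0$. Let $T_u$ be the entrywise limit of the block
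matrices of $u(rS)$ as $r\to1$. Thus $T_u(\sigma\gamma,\gamma)=A_\sigma$
for all $\sigma$, $T_u(\gamma,\sigma\gamma)=C_\sigma^*$ for
$\sigma\neq g_0$, and all other entries vanish. Let $\cT$ be the linear
span of the operators $A\otimes S_\alpha$, $A\in B(\cE)$, and their
adjoints. An operator $F$ on $\cE\otimes F^2$ is {\it multi-Toeplitz} if
$(I\otimes R_i^*)F(I\otimes R_j)=\delta_{ij}F$ for all $i,j$. These
operators form a WOT-closed space containing $\cT$.

For $\|X\|<1$, the Poisson transform of \cite{Po-poisson} is
$$
{\bf P}_X[F]=(I_\cE\otimes K_X^*)(F\otimes I_\cH)(I_\cE\otimes K_X),
\qquad
K_X\xi=\sum_\alpha e_\alpha\otimes
\Big(I-\sum_iX_iX_i^*\Big)^{1/2}X_\alpha^*\xi.
$$
A telescoping sum shows that $K_X$ is an isometry. Since
$(S_i^*\otimes I)K_X=K_XX_i^*$, we have
${\bf P}_X[A\otimes S_\alpha]=A\otimes X_\alpha$.

\begin{theorem}
The map $u\mapsto T_u$ is a complete isometry from the bounded free
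pluriharmonic functions onto the multi-Toeplitz operators, and the latter
space equals $\overline{\cT}^{SOT}=\overline{\cT}^{WOT}$. For bounded $u$,
$$
T_u=\text{\rm SOT-}\lim_{r\to1}u(rS)\qquad\text{and}\qquad
u(X)={\bf P}_X[T_u].
$$
Moreover, for any free pluriharmonic function $u$ the following are
equivalent:
\begin{enumerate}
\item[(i)] $u$ has a norm continuous extension to the closed ball;
\item[(ii)] $u(rS)$ converges in norm as $r\to1$;
\item[(iii)] $T_u$ belongs to the norm closure of $\cT$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $c>0$, apply the equivalence of (i) and (ii) in Theorem \ref{main},
with $\Lambda=\FF_n^+$, to the free holomorphic function
$\left[\begin{smallmatrix}c/2&f\\h&c/2\end{smallmatrix}\right]$. It shows
that $\left[\begin{smallmatrix}c&u\\u^*&c\end{smallmatrix}\right]\geq0$ on
the ball if and only if
$\left[\begin{smallmatrix}c&T_u\\T_u^*&c\end{smallmatrix}\right]\geq0$ as
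a kernel. Hence
\begin{equation}\label{norm}
\sup_{\|X\|<1}\|u(X)\|=\|T_u\|\in[0,\infty].
\end{equation}
Replacing $\cE$ by $\CC^k\otimes\cE$ gives the same equality for matrices
of functions.

Let $u$ be bounded. Then $\|u(rS)\|\leq\|T_u\|$, and
$u(rS)(x\otimes e_\gamma)\to T_u(x\otimes e_\gamma)$ by dominated
convergence. So $u(rS)\to T_u$ strongly, and
$T_u\in\overline{\cT}^{SOT}$. The map ${\bf P}_X$ is strongly continuous
on bounded sets. Letting $r\to1$ in $u(rX)={\bf P}_X[u(rS)]$, we get
$u(X)={\bf P}_X[T_u]$.

Conversely, let $F$ be multi-Toeplitz. Its entries satisfy \eqref{shift}.
Cancelling common final letters shows that its matrix has the form
described for $T_u$, where $(A_\alpha)$ and
$(C_\alpha)_{\alpha\neq g_0}$ are read from the $g_0$-columns of $F$ and
$F^*$. These columns have norm at most $\|F\|$, so they define free
holomorphic functions $f$ and $h$. Thus $F=T_u$, and $u$ is bounded by
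\eqref{norm}. This proves the first part.

For the second part, evaluation at $rS\oplus0$ shows that (i) implies
(ii). Since each $u(rS)$ lies in the norm closure of $\cT$, (ii) implies
(iii). If (iii) holds, then by \eqref{norm} the function $u$ is a uniform
limit on the open ball of functions $p(X)+q(X)^*$ with $p,q$ polynomials.
By continuity these are uniformly Cauchy on the closed ball, which gives
(i).
\end{proof}

\end{document}
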